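\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
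\newcommand{\iso}{\by{\sim}}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[lemma]{}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tate's theorem for semi-abelian varieties]{Tate's theorem on $K_2$ for semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semi-abelian variety over a number field or a $p$-adic field. We show that the map from Somekawa's group $K(k;G,\G_m)$ to its \'etale analogue has finite kernel and cokernel, and we compute the cokernel from the period lattices of $G$. The Kato--Somekawa conjecture on the Galois symbol follows for $(G,\G_m)$ when the local Galois groups act on these lattices through groups with cyclic Sylow subgroups. This covers all tori, and all abelian varieties whose reduction at each place is semistable or potentially good. The condition on the groups is optimal.
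\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This article studies the Galois symbol
\begin{equation}\label{symbol}
K(k;G,\G_m)/n\to H^2(k,G[n]\otimes\mu_n),
\end{equation}
where $k$ is a number field or a $p$-adic field, $G$ is a semi-abelian $k$-variety, and $K(k;G,\G_m)$ is the group of Kato and Somekawa \cite{somekawa}. For $G=\G_m$, the source is $K_2(k)/n$ and \eqref{symbol} is bijective by Tate \cite{tate}. For a Jacobian, the group is Bloch's $V(C)$ \cite{bloch}. The groups $K(k;G_1,\dots,G_r)$ were introduced in order to unify these two examples, and their Galois symbol was conjectured to be injective \cite[Rk 1.7]{somekawa}.

The conjecture is known to fail for two nonsplit tori \cite{sp-ya} and for products of elliptic curves over $p$-adic fields \cite{noninj}. In the motivating case $(G,\G_m)$, the published results are positive. Spie\ss\ treated the Jacobian of a curve with a rational point over any field \cite[Appendix]{somekawa}, and Hiranouchi and Sugiyama allow several factors $\G_m$ \cite{hi-su}. Yamazaki treated the tori which ``admit a motivic interpretation'', among them all tori over local fields, and he expected every torus to admit one \cite{yamazaki}. Over $p$-adic fields, Hiranouchi studied good ordinary reduction \cite{hiranouchi} and Gazaki studied the image of the symbol \cite{gazaki}.

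Our starting point is the isomorphism
\begin{equation}\label{ky}
K(G):=K(k;G,\G_m)\iso \Hom_{\DM_-^\eff}(\Z,G[0]\otimes \G_m[0]),
\end{equation}
which Kahn constructed as an epimorphism \cite{kahn} and Kahn and Yamazaki proved bijective \cite{ka-ya}. Let $K^\et(G)$ be the same Hom group computed in \'etale motives. Then $K^\et(G)/n$ injects into the target of \eqref{symbol}, so the problem is to understand the natural map $\alpha:K(G)\to K^\et(G)$.

For a finite place $v$ of $k$, let $M_v(G)$ be the period lattice in the rigid uniformisation of $G$ over $k_v$. (A local field has a single place, its own.) The group $\Gamma_v=\Gal(\bar k_v/k_v)$ acts on $M_v(G)$ with finite image $\Delta_v(G)$. The lattice is $0$ if the abelian quotient of $G$ has potentially good reduction at $v$. For any Galois lattice $M$, put
\[\Phi(M)=M\Big/\sum_\sigma \big(M\cap(\sigma-1)(M\otimes\Q)\big),\qquad C(M)=\Phi(M)_\tors,\]
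where $\sigma$ runs through the Galois group.

\begin{thm}\label{T1} Let $G$ be a semi-abelian variety over a number field or a $p$-adic field $k$.\\
a) There is a natural exact sequence
\[K(G)\by{\alpha}K^\et(G)\by{c}\bigoplus_{v\text{ finite}} C(M_v(G))\to 0,\]
and $\Ker\alpha$ is finite.\\
b) Let $\ell$ be a prime such that all the groups $\Delta_v(G)$ have cyclic $\ell$-Sylow subgroups. Then $\Ker\alpha$ and $\Coker\alpha$ have order prime to $\ell$, and \eqref{symbol} is injective for every power $n$ of $\ell$.
\end{thm}

No restriction relates $\ell$ to the residue characteristics.

\begin{cor}\label{C1} a) Suppose that, at each finite place, the abelian quotient of $G$ has semistable or potentially good reduction. Then $\alpha$ is bijective and \eqref{symbol} is injective for all $n$. In particular, Yamazaki's expectation holds for all tori over number fields.\\
b) If the abelian quotient of $G$ has dimension $g$, then \eqref{symbol} is injective as soon as all prime factors of $n$ are $>g/2+1$.
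\end{cor}

We also obtain a reciprocity sequence of Moore--Bloch type for every $G$, with no hypothesis on Tate--Shafarevich groups (Corollary \ref{C2}). The next theorem shows that the hypotheses above, on the groups $\Delta_v$ and on the field, cannot be dropped.

\begin{thm}\label{T2} a) Let $k'/k$ be a finite Galois extension of $p$-adic fields. Then \eqref{symbol} is injective for all $n$ and all $G$ whose period lattice is split by $k'$ if and only if all Sylow subgroups of $\Gal(k'/k)$ are cyclic.\\
b) Let $E=X_0(11)$ and $k'=\Q(\sqrt{-1},\sqrt{11})$. For the abelian threefold $G=(\Res_{k'/\Q}E)/E$ over $\Q$, the map \eqref{symbol} is not injective for $n=2$.\\
c) There is a torus over $\C(x,y,z)$ for which $\alpha$ is not surjective. Thus Yamazaki's expectation fails over general fields.
\end{thm}

The proof of Theorem \ref{T1} has three steps.
\begin{enumerate}
\item By the Merkurjev--Suslin theorem, $\alpha$ is bijective for generalised Jacobians (\S\ref{s2}).
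\item One can cover $G$ by a product $J$ of Weil restrictions of generalised Jacobians so that the cohomology classes of the lattices $M_v(G)$ lift to $M_v(J)$. Points over finite extensions of $k_v$ do not suffice here; we use points over completions of function fields of curves (\S\ref{s3}).
\item Jannsen's Hasse principle then gives $\Coker\alpha$. The same computation for the kernel of $J\to G$ bounds $\Ker\alpha$ (\S\ref{s4}).
\end{enumerate}

The idea of presenting $G$ by groups for which $\alpha$ is known was used for tori in \cite{yamazaki}. That dual graphs measure the defect of the reciprocity map of a curve is due to S.~Saito \cite{saito}. The r\^ole of cyclic Sylow subgroups recalls the theorem of Endo and Miyata \cite{en-mi}, which we do not use. We do not determine the finite group $\Ker\alpha$ exactly in general, and we do not treat positive characteristic.

\section{The \'etale Somekawa group}\label{s2}

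\begin{para}\label{etale} In this section, $k$ is a field of characteristic $0$ and of finite virtual cohomological dimension. We write $TG$ for the full Tate module of a semi-abelian variety $G$, and $G_\tors$ for its Galois module of torsion points.

\'Etale sheafification and stabilisation give a monoidal triangulated functor from $\DM_-^\eff$ to the category $\DM_\et$ of \cite{ci-de}. Put
\[K^\et(G)=\Hom_{\DM_\et}(\Z,G\otimes\G_m),\quad D(G)=\Hom_{\DM_\et}(\Z,G\otimes\G_m[1]).\]
This functor and \eqref{ky} define $\alpha$. For a torus with cocharacter lattice $X$, we have $K^\et(G)=H^2_\et(k,X\otimes\Z(2))$, and the bijectivity of $\alpha$ is what \cite{yamazaki} calls a motivic interpretation.

The map $\alpha$ commutes with restriction and transfer for a finite extension $L/k$. By the projection formula, $\alpha$ for a Weil restriction $\Res_{L/k}G'$ is identified with $\alpha$ for $G'$ over $L$. An exact sequence $0\to B\to J\to G\to 0$ of semi-abelian varieties is exact for the \'etale topology, hence gives an exact sequence
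\begin{equation}\label{les}
K^\et(B)\to K^\et(J)\to K^\et(G)\to D(B)\to D(J).
\end{equation}
\end{para}

\begin{para} Nisnevich and \'etale motives agree rationally. So $\alpha\otimes\Q$ is bijective, and $D(G)$ is torsion because $\otimes$ is right exact \cite[Lemma 3.3]{kahn}.

In $\DM_\et$, the cone of multiplication by $n$ on $G\otimes \G_m$ is the Galois module $G[n](1)=G[n]\otimes\mu_n$ placed in degree $-2$. By rigidity \cite{ci-de}, we get exact sequences
\begin{gather}
0\to K^\et(G)/n\to H^2(k,G[n](1))\to D(G)[n]\to 0,\label{kummer}\\
0\to K^\et(G)\otimes\Q/\Z\to H^2(k,G_\tors(1))\to D(G)\to 0.\label{kummer2}
\end{gather}
Up to sign, the composition of $\alpha$ with \eqref{kummer} sends a generator $\Tr_{L/k}\{P,a\}$ of $K(G)$ to the corestriction of the cup-product of the Kummer classes of $P\in G(L)$ and $a\in L^*$. Thus it is the Galois symbol \eqref{symbol}.
\end{para}

\begin{para} A \emph{pointed curve} over a field $L$ will be a smooth, affine, geometrically connected curve $U$ with a rational point $u_0$. Its generalised Jacobian $\Alb(U)$ is universal for morphisms from $U$ to semi-abelian varieties sending $u_0$ to $0$.

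We say that $J$ is \emph{of Jacobian type} if it is a finite product of groups $\Res_{L/k}\Alb(U)$, with $L/k$ finite and $U$ a pointed curve over $L$. This property is stable under base change. A homomorphism $\Alb(U)\to G_L$ induces $\Res_{L/k}\Alb(U)\to G$. Over any field containing $L$, the former is the restriction of the latter to a direct factor.

The following is an integral form of Spie\ss' theorem.
\end{para}

\begin{prop}\label{jac} If $J$ is of Jacobian type, then $K(J)\iso K^\et(J)$.
\end{prop}

\begin{proof} We may assume $J=\Alb(U)$ with $U$ over $k$. Write $U=\bar U-S$ with $\bar U$ smooth projective. By \cite[Th. 3.4.2]{voetri}, $M(U)\simeq\Z\oplus J[0]$. Since $\G_m[0]\simeq\Z(1)[1]$, duality gives
\[\Hom(\Z,M(U)\otimes\G_m)\simeq\Hom(M^c(U),\Z(2)[3])\]
compatibly in both categories. The right hand side is the middle term of an exact sequence
\[H^2(\bar U,\Z(2))\to H^2(S,\Z(2))\to\ \cdot\ \to H^3(\bar U,\Z(2))\to H^3(S,\Z(2)).\]
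For smooth $X$ and $i\le 3$, the map $H^i(X,\Z(2))\to H^i_\et(X,\Z(2))$ is bijective. This is the Merkurjev--Suslin theorem together with Hilbert 90 for $K_2$ \cite{me-su}; see \cite[Th. 6.18]{voezl}. The five lemma concludes.
\end{proof}

\begin{lemma}\label{cover} a) Every element of $K(G)$ comes from $K(J)$ for some homomorphism $J\to G$ with $J$ of Jacobian type.\\
b) There is such a homomorphism for which $TJ\to TG$ is onto.
\end{lemma}

\begin{proof} a) Given $P\in G(L)$, Bertini's theorem provides a pointed curve $(U,0)$ in $G_L$ containing $P$. Then $P$ lifts to $\Alb(U)(L)$, so every generator $\Tr_{L/k}\{P,a\}$ lifts. Take products.

b) The same construction gives a surjective $J\to G$. The image of $TJ$ then has finite index. If it is proper, it equals $TG'$ for an isogeny $G'\to G_{\bar k}$ of degree $>1$. By Bertini, $G_{\bar k}$ contains a smooth affine curve $U$ with irreducible preimage in $G'$. Define $U$ and a point $u_0\in U$ over a finite extension $L$, and translate $u_0$ to $0$. Then $T\Alb(U)$ maps onto $TG/TG'$, and it suffices to add the factor $\Res_{L/k}\Alb(U)$ to $J$.
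\end{proof}

\section{Period lattices and curves}\label{s3}

\begin{para}\label{unif} Let $F$ be a $p$-adic field with residue field $\kappa$ and absolute Galois group $\Gamma$. Let $G$ be semi-abelian over $F$. By \cite[\S 4.2]{raynaud} (see also \cite{bo-lu}), there is an exact sequence of rigid analytic groups
\[0\to M(G)\to \tilde G\to G\to 0,\]
functorial in $G$ and compatible with base change. Here $M(G)$ is a $\Gamma$-lattice, and $\tilde G$ is a semi-abelian variety whose abelian quotient has potentially good reduction. The lattice only depends on the abelian quotient of $G$, so $G\mapsto M(G)\otimes\Q$ is exact by Poincar\'e reducibility. We have an exact sequence
\begin{equation}\label{tatemod}
0\to T\tilde G\to TG\to M(G)\otimes\hat\Z\to 0.
\end{equation}
For a complete discretely valued extension $\Omega$ of $F$, we also have an exact sequence
\begin{equation}\label{delta}
\tilde G(\Omega)\to G(\Omega)\by{\delta} H^1(\Omega,M(G))\to H^1(\Omega,\tilde G),
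\end{equation}
whose first map is open.

Over a large enough finite Galois extension $F'$, the group $\tilde G$ has a canonical model $\sG$ over $\sO_{F'}$, which is an extension of an abelian scheme by a split torus. The semilinear action of $\Gal(F'/F)$ extends to $\sG$, and $\tilde G(\bar F)/\sG(\sO_{\bar F})$ is a $\Q$-vector space.
\end{para}

\begin{lemma}\label{CJ} If $J$ is of Jacobian type over $F$, then $C(M(J))=0$.
\end{lemma}

\begin{proof} A Weil restriction gives an induced lattice. By \S\ref{Abasic}, we may therefore assume $J=\Alb(U)$. Over a finite Galois extension, choose a Galois-equivariant semistable model of $\bar U$ in which $u_0$ specialises to a smooth point. Then $M(J)$ is the first homology group of the dual graph \cite{bo-lu}. The component met by $u_0$ is a fixed vertex, so Lemma \ref{Agraph} applies.
\end{proof}

\begin{para} Let $F_t$ be the completion of $F(t)$ for the Gauss valuation; its residue field is $\kappa(t)$. A \emph{Gauss field over $F$} will be a finite extension $\Omega$ of $F_t$ such that $\Omega\otimes_F\bar F$ is a field. Its absolute Galois group maps onto $\Gamma$, hence
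\begin{equation}\label{infl}
H^1(\Gamma,M)\iso H^1(\Omega,M)
\end{equation}
for every $\Gamma$-lattice $M$.

For example, let $\lambda/\kappa(t)$ be finite separable, with $\lambda$ regular over $\kappa$. The corresponding unramified extension $\Lambda$ of $F_t$ is a Gauss field. Indeed, if $F''/F$ is finite with residue field $\kappa''$, then $\Lambda\otimes_FF''$ is a field with residue field $\lambda\otimes_\kappa\kappa''$.

The next lemma is a variant of Chebotarev's field crossing argument. We use that function fields in one variable are Hilbertian \cite[Ch. 13]{fr-ja}.
\end{para}

\begin{lemma}\label{torsor} Every $\tilde G$-torsor $Y$ over $F$ has a point in some Gauss field over $F$.
\end{lemma}

\begin{proof} Since $\tilde G(\bar F)/\sG(\sO_{\bar F})$ has no $H^1$, the class of $Y$ is represented by a cocycle with values in $\sG(\sO_{\bar F})$. After enlarging $F'$, it is a cocycle of $\Theta=\Gal(F'/F)$ with values in $\sG(\sO_{F'})$. Twisting by it, we get a semilinear action of $\Theta$ on the scheme $\sG$ for which the generic fibre descends to $Y$. Let $\kappa'$ be the residue field of $F'$.

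Embed $\Theta$ into a symmetric group, and realise the latter as $\Gal(\lambda/\kappa(t))$ with $\lambda$ regular over $\kappa$ \cite[\S 16.2]{fr-ja}. Let $\Lambda$ be the corresponding unramified extension of $F_t$. Make $\Theta$ act diagonally on the field $\Lambda'=\Lambda\otimes_FF'$, and let $\Omega_0\supset F_t$ be the fixed field. By Galois descent, $\Omega_0\otimes_FF'=\Lambda'$.

The group $\Theta$ acts faithfully on the residue field $\lambda\otimes_\kappa\kappa'$ of $\Lambda'$. Hence $\Lambda'/\Omega_0$ is unramified, and $\sG\otimes\sO_{\Lambda'}$ descends to a smooth $\sO_{\Omega_0}$-model of $Y_{\Omega_0}$. Its special fibre $Y_0$ is geometrically integral over the residue field $\omega_0$ of $\Omega_0$.

A dense open subset of $Y_0$ is finite \'etale, of some degree $d$, over an open subset of an affine space. Let $\kappa''/\kappa'$ be the extension of degree $d$. By Hilbert irreducibility, some fibre over an $\omega_0$-point is $\Spec\omega$, where $\omega\otimes_{\omega_0}(\lambda\otimes_\kappa\kappa'')$ is a field. The constant field of $\omega\otimes_{\omega_0}(\lambda\otimes_\kappa\kappa')$ has degree dividing $d$ over $\kappa'$, so it must be $\kappa'$. Therefore $\omega\otimes_{\omega_0}(\lambda\otimes_\kappa\bar\kappa)$ is a field.

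Let $\Omega/\Omega_0$ be the unramified extension with residue field $\omega$. Then $Y(\Omega)\ne\emptyset$ by Hensel's lemma. Finally, $\Omega\otimes_F\bar F=\Omega\otimes_{\Omega_0}(\Lambda\otimes_F\bar F)$ is an unramified algebra over $\Lambda\otimes_F\bar F$ whose residue algebra is a field, so it is a field.
\end{proof}

From now until the end of \S\ref{s4}, $k$ is a number field, a $p$-adic field or $\R$, and $G$ is semi-abelian over $k$.

\begin{lemma}\label{curve} Let $v$ be a finite place of $k$, $F$ a finite extension of $k_v$, $\Omega$ a Gauss field over $F$, and $\sN$ a nonempty open subset of $G(\Omega)$. Then there exist a finite extension $L$ of $k$ inside $F$, a pointed curve $U$ over $L$, a homomorphism $f:\Alb(U)\to G_L$ and a point $Q\in\Alb(U)(\Omega)$ such that $f(Q)\in\sN$.
\end{lemma}

\begin{proof} Choose $L$ dense in $F$. The completions of $L(t)$ for the Gauss valuation and for the $t$-adic valuation are $F_t$ and $L((t))$.

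Write $\Omega=F_t[y]/(h)$. By weak approximation, there is a monic polynomial over $L(t)$, of degree $\deg h+1$, which is
\begin{itemize}
\item close to a separable multiple of $h$ for the Gauss valuation,
\item $t$-adically close to a polynomial with distinct roots in $L$,
\item Eisenstein at $t=1$.
\end{itemize}
By the lemmas of Krasner and Hensel, it defines a finite extension $L_1$ of $L(t)$ having two independent valuations with completions $\Omega$ and $L((t))$.

Choose an open neighbourhood $V$ of $0$ in $G_L$ and an \'etale map $\pi:V\to\A^m_L$. Let $\sN_0\subset V(L((t)))$ be the kernel of $G(L[[t]])\to G(L)$. As $\sN$ is Zariski dense, $\pi(\sN\cap V(\Omega))$ and $\pi(\sN_0)$ are nonempty open sets. In a Hilbertian field, Hilbert sets are dense for any finite family of independent absolute values \cite{geyer}. So there is $x\in\A^m(L_1)$, lying in both open sets, such that $\pi^{-1}(x)=\Spec L_2$ for a field $L_2$.

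Let $P\in G(L_2)$ be the tautological point. By construction, $L_2$ has an embedding into $\Omega$ taking $P$ into $\sN$, and an embedding into $L((t))$ taking $P$ into $\sN_0$. The second one shows that $L_2$ is the function field of a pointed curve $(U,u_0)$ over $L$, on which $P$ is a morphism with $P(u_0)=0$. Let $f$ be the induced homomorphism, and let $Q$ be the image of the generic point of $U$ under the first embedding.
\end{proof}

\begin{para}\label{adapted} Let $J$ be of Jacobian type. We call a homomorphism $J\to G$ \emph{adapted} if the following maps are onto:
\begin{itemize}
\item[(A1)] $TJ\to TG$;
\item[(A2)] $T\tilde J\to T\tilde G$, at every finite place;
\item[(A3)] $H^1(H,M_v(J))\to H^1(H,M_v(G))$, for every finite place $v$ and every subgroup $H$ of $\Gamma_v$ containing $\Ker(\Gamma_v\to\Delta_v(G))$;
\item[(A4)] $\pi_0(J(k_v))\to\pi_0(G(k_v))$, for every real place $v$.
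\end{itemize}
Each condition is preserved if we replace $J\to G$ by $J\times J'\to G$.
\end{para}

\begin{prop}\label{exist} a) Adapted homomorphisms exist.\\
b) If $J\to G$ is adapted, its kernel $B$ is a semi-abelian variety, and
\[0\to M_v(B)\to M_v(J)\to M_v(G)\to 0\]
is exact for every finite place $v$.
\end{prop}

\begin{proof} a) Lemma \ref{cover} b) gives $J\to G$ satisfying (A1). Then (A2) and (A3) hold wherever $M_v(J)=0$. Finitely many places remain, and at each of them the cokernels in (A2)--(A4) are finite. It suffices to show that a nonzero cokernel can be decreased by adding a factor $\Res_{L/k}\Alb(U)$.

(A4) Every component of $G(k_v)$ has a point over a finite extension $L$ of $k$ inside $k_v$. Take a pointed curve through it, as in Lemma \ref{cover}.

(A3) Let $\phi\in H^1(H,M_v(G))$ and let $F$ be the fixed field of $H$. By Lemma \ref{torsor} and \eqref{delta}, there is a Gauss field $\Omega$ over $F$ such that the open set $\sN=\delta^{-1}(\phi)\subset G(\Omega)$ is nonempty. Take $(U,f,Q)$ as in Lemma \ref{curve}. By \eqref{infl}, $\delta(Q)$ is a class in $H^1(H,M(\Alb(U)_F))$, and it maps to $\phi$.

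(A2) Suppose that the image of $T\tilde J$ is proper at $v$. It lies in $T\tilde G'$ for an isogeny $\tilde G'\to\tilde G$ of prime degree. Over a large enough finite extension $F$ of $k_v$, this isogeny extends to a finite flat morphism $\sG'\to\sG$. Let $G'_0\to G_0$ be its special fibre over $\bar\kappa$.

There is a smooth curve in $G_0$ whose generic point does not lift to $G'_0$. If the isogeny is \'etale, take a curve with irreducible preimage. Otherwise, take a curve through $0$ whose tangent is not in the image of the Lie algebra of $G'_0$. After enlarging $F$, this curve is defined over $\kappa$; its function field $\lambda$ is separable over some $\kappa(t)$. Let $\Omega$ be the unramified Gauss field with residue field $\lambda$, and lift the generic point to $\tilde P\in\sG(\sO_\Omega)$. As $\sG'\to\sG$ is finite, $\tilde P$ does not lift to $\tilde G'(\Omega\bar F)$.

Put $\Pi=\Gal(\bar\Omega/\Omega\bar F)$. We have shown that the Kummer homomorphism $\Pi\to T\tilde G$ of $\tilde P$ does not land in $T\tilde G'$. The same holds for all points close to $\tilde P$. Let $\sN\subset G(\Omega)$ be the image of such a neighbourhood, and take $(U,f,Q)$ as in Lemma \ref{curve}. Write $J_1=\Alb(U)_F$. Since $\Pi$ acts trivially on $M(J_1)$, the point $Q$ lifts to $\tilde J_1(\Omega\bar F)$, so its Kummer homomorphism lands in $T\tilde J_1$. Composing with $f$ gives the Kummer homomorphism of $f(Q)\in\sN$. Hence the image of $T\tilde J_1$ is not contained in $T\tilde G'$.

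b) By (A1), $B$ is connected. Put $M'=\Ker(M_v(J)\to M_v(G))$. By (A1), (A2) and the snake lemma applied to \eqref{tatemod}, the maps $M_v(J)\to M_v(G)$ and $TB\to M'\otimes\hat\Z$ are onto. The second one factors through $M_v(B)\otimes\hat\Z$, so $M_v(B)\to M'$ is onto. It is injective because $M_v(-)\otimes\Q$ is exact.
\end{proof}

\section{The comparison}\label{s4}

\begin{para}\label{local} We write $G_v$ for $G$ over $k_v$. Let $v$ be finite, and abbreviate $\Gamma=\Gamma_v$, $M=M_v(G)$. Local duality gives
\[H^2(k_v,G[n](1))=G[n]_\Gamma=(TG)_\Gamma/n.\]

For every prime $\ell$, the group $(T_\ell\tilde G)_\Gamma$ is finite. Indeed, $T_\ell\tilde G$ has no nonzero invariant linear form, even over a finite extension. For a torus this is clear. For an abelian variety with good reduction, such a form would make $1$ an eigenvalue of Frobenius; when $\ell=p$, one uses here Tate's full faithfulness theorem for $p$-divisible groups. By \eqref{tatemod}, it follows that
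\begin{equation}\label{H2}
H^2(k_v,\tilde G_\tors(1))=0,\qquad H^2(k_v,G_\tors(1))=M_\Gamma\otimes\Q/\Z.
\end{equation}
\end{para}

\begin{prop}\label{D} We have $D(G)=H^2(k,G_\tors(1))$, and restriction induces an isomorphism
\[D(G)\iso\bigoplus_v D(G_v).\]
\end{prop}

\begin{proof} Jannsen's Hasse principle \cite{jannsen} says that, over a number field, $H^2(k,W)\iso\bigoplus_vH^2(k_v,W)$ for every divisible $\ell$-primary Galois module $W$ of cofinite type which is mixed of weights $\ne-2$. The weights of $G_\tors(1)$ are among $-3$ and $-4$. By \eqref{kummer2}, it thus suffices to prove that $K^\et(G_v)\otimes\Q/\Z$ has zero image in $H^2(k_v,G_\tors(1))$ for all $v$.

If $v$ is archimedean, the source is divisible and the target is killed by $2$. Let $v$ be finite. The space $K^\et(G_v)\otimes\Q=K(G_v)\otimes\Q$ is spanned by elements $\Tr_{F/k_v}\{P,a\}$, where $F$ splits $M_v(G)$. By \eqref{delta}, $P$ lifts to $\tilde G(F)$. Hence the Galois symbols of $\{P,a\}$ come from the groups $H^2(F,\tilde G[n](1))$, and we conclude by \eqref{H2}.
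\end{proof}

\begin{para}\label{cv} Keep the notation of \S\ref{local}. By \eqref{kummer} and Proposition \ref{D}, $K^\et(G_v)/n$ is the kernel of $(TG)_\Gamma/n\to (TG)_\Gamma\otimes\Q/\Z$. In other words, it is the image of
\[\prod_\ell\big((T_\ell G)_\Gamma\big)_\tors\to (TG)_\Gamma/n.\]
The map $(T_\ell G)_\Gamma\to M_\Gamma\otimes\Z_\ell$ is onto with finite kernel. So the image of $K^\et(G_v)$ in $M_\Gamma\otimes\hat\Z$ is exactly the finite group $(M_\Gamma)_\tors$. We get natural surjections
\[c_v:K^\et(G_v)\by{b_v}(M_\Gamma)_\tors\to C(M).\]
The map $c$ of Theorem \ref{T1} is given by restriction followed by the $c_v$.
\end{para}

\begin{prop}\label{coker} If $J\to G$ is adapted, the sequence
\[K^\et(J)\to K^\et(G)\by{c}\bigoplus_{v\text{ finite}} C(M_v(G))\to 0\]
is exact.
\end{prop}

\begin{proof} Let $B$ be the kernel of $J\to G$. By \eqref{les} and Proposition \ref{D}, restriction identifies the cokernel of the first map with $\bigoplus_v Z_v$, where
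\[Z_v=\Coker\big(K^\et(J_v)\to K^\et(G_v)\big)=\Ker\big(D(B_v)\to D(J_v)\big).\]

For complex $v$, this is $0$. Let $v$ be real. Then $Z_v$ is the cokernel of $H^1(\R,J_\tors(1))\to H^1(\R,G_\tors(1))$. With $X=H_1(G(\C),\Z)$, we have natural isomorphisms
\[H^1(\R,G_\tors(1))\simeq H^2(\Z/2,X\otimes\mathrm{sgn})\simeq H^1(\Z/2,X)\simeq\pi_0(G(\R)).\]
Hence $Z_v=0$ by (A4).

Let $v$ be finite. By \eqref{H2}, $Z_v$ is the kernel of
\[M_v(B)_{\Gamma_v}\otimes\Q/\Z\to M_v(J)_{\Gamma_v}\otimes\Q/\Z.\]
By Proposition \ref{exist} b), Lemma \ref{CJ} and (A3), we may apply Proposition \ref{Aseq} a). It gives $Z_v\simeq C(M_v(G))$. On the other hand, $c_v$ kills the image of $K^\et(J_v)$, by naturality and Lemma \ref{CJ}. So $c_v$ induces a surjection $Z_v\to C(M_v(G))$ between finite groups of the same order, which is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] The argument also applies to $k=\R$, where it shows that $\alpha$ is bijective.

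a) By Lemma \ref{cover} a) and Proposition \ref{exist} a), $K(G)$ is the union of the images of the groups $K(J)$ for $J\to G$ adapted. Propositions \ref{jac} and \ref{coker} then give the exact sequence, for every semi-abelian variety.

Let $J\to G$ be adapted, with kernel $B$. The composition
\[K^\et(B)\to K^\et(J)\simeq K(J)\to K(G)\]
kills the image of $K(B)$. By the exact sequence for $B$, it induces a homomorphism
\[\theta_J:\bigoplus_v C(M_v(B))\to K(G).\]
By \eqref{les}, the image of $\theta_J$ is the intersection of $\Ker\alpha$ with the image of $K(J)$.

If we replace $J$ by $J\times J'$, with new kernel $B'$, the map $C(M_v(B))\to C(M_v(B'))$ is onto by Proposition \ref{Aseq} b). So the image of $\theta_J$ does not change. Therefore it is all of $\Ker\alpha$, which is finite.

b) Suppose first that all the $\Delta_v(G)$ are cyclic. Then $C(M_v(G))=0$ by \S\ref{Abasic}, and $C(M_v(B))=0$ by Proposition \ref{Aseq} c). So $\alpha$ is bijective.

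In general, choose a finite Galois extension of $k$ whose completions split the finitely many nonzero lattices $M_v(G)$. Let $k_1$ be the fixed field of an $\ell$-Sylow subgroup. The groups $\Delta_w(G_{k_1})$ are $\ell$-subgroups of the $\Delta_v(G)$, hence cyclic, and $\alpha$ is bijective over $k_1$. By transfer, its kernel and cokernel over $k$ are killed by $[k_1:k]$. Thus $K(G)/n\iso K^\et(G)/n$ when $n$ is a power of $\ell$, and \eqref{kummer} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}] In a), each $M_v(G)$ is unramified or zero, so $\Delta_v(G)$ is cyclic. In b), $M_v(G)$ has rank $\le g$. A noncyclic $\ell$-group contains $(\Z/\ell)^2$ or the quaternion group, so its faithful rational representations have dimension $\ge2(\ell-1)$.
\end{proof}

The following corollary should be compared with \cite[Th. 4.1]{somekawa}.

\begin{cor}\label{C2} Let $k$ be a number field with absolute Galois group $\Gamma_k$, and let $n\ge1$. Let $S_v\subset H^2(k_v,G[n](1))$ be the image of $K(G_v)$.\\
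a) For finite $v$, we have $S_v=\Ker\big(G[n]_{\Gamma_v}\to\Phi(M_v(G))/n\big)$.\\
b) The sequence $K(G)\to\bigoplus_vS_v\to G[n]_{\Gamma_k}\to0$ is exact.\\
c) If the hypothesis of Theorem \ref{T1} b) holds for all $\ell\mid n$, we have an exact sequence
\[0\to\Sha^2(k,G[n](1))\to K(G)/n\to\bigoplus_vK(G_v)/n\to G[n]_{\Gamma_k}\to0.\]
\end{cor}

\begin{proof} a) By Theorem \ref{T1} a) over $k_v$ and \S\ref{cv}, $S_v$ is the image modulo $n$ of the kernel of the surjection $(TG)_{\Gamma_v}\to\Phi(M_v(G))\otimes\hat\Z$.

b), c) By \eqref{kummer} and Proposition \ref{D}, a class in $H^2(k,G[n](1))$ lies in $K^\et(G)/n$ if and only if it does so locally everywhere. The Poitou--Tate sequence therefore gives c) with $K^\et$ in place of $K$, for any $G$. Exactness on the right holds because $S_v=G[n]_{\Gamma_v}$ at a finite place where $M_v(G)=0$. Now c) follows from Theorem \ref{T1} b).

For b), let $(s_v)\in\bigoplus S_v$ have sum $0$. It comes from some $x\in K^\et(G)$, and $c(x)$ is divisible by $n$. As $c$ is onto, we can change $x$ by an element of $nK^\et(G)$ so that $c(x)=0$. Then $x$ comes from $K(G)$.
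\end{proof}

\section{Counterexamples}\label{s5}

\begin{prop}\label{fail} Let $k$ be a number field or a $p$-adic field, and $v$ a finite place. Suppose that $M_v(G)\simeq\Z[\Delta]/\Z\sum_{\delta\in\Delta}\delta$, where $\Delta$ is a finite quotient of $\Gamma_v$ with a noncyclic $\ell$-Sylow subgroup. Then \eqref{symbol} is not injective for $n=\ell$.
\end{prop}

\begin{proof} Let $N$ be the order of $\Delta$, $e$ its exponent and $m=N/e$. Then $\ell$ divides both $e$ and $m$. By Lemma \ref{Anorm}, the map $b_v$ of \S\ref{cv} takes values in $\Z/N$, and $c_v$ is its reduction modulo $m$. In particular, $b_v\alpha(K(G))\subset m\Z/N\Z$.

By Theorem \ref{T1} a), there is $x\in K^\et(G)$ with $c_v(x)=m/\ell$ and $c_w(x)=0$ for $w\ne v$, and then $\ell x=\alpha(z)$ for some $z\in K(G)$. The Galois symbol of $z$ modulo $\ell$ is zero. On the other hand, $b_v\alpha(z)\equiv m$ modulo $\ell m$, and $\ell m$ divides $N$. So $z\notin\ell K(G)$.
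\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] a) The condition is sufficient by Theorem \ref{T1} b). Conversely, let $E$ be a Tate curve over $k$. The abelian variety $(\Res_{k'/k}E)/E$ is the tensor product of $E$ with the lattice of Proposition \ref{fail}, for $\Delta=\Gal(k'/k)$. So this lattice is its period lattice, and the proposition applies if a Sylow subgroup is not cyclic.

b) The curve $E$ has split multiplicative reduction at $11$. As $-1$ is not a square modulo $11$, the decomposition group of $11$ in $k'$ is $(\Z/2)^2$. Apply Proposition \ref{fail} again.

c) Let $\ell$ be an odd prime, and identify all roots of unity with $\Q/\Z$. Let $\Delta=(\Z/\ell)^3$ be the Galois group of the extension of $k=\C(x,y,z)$ generated by the $\ell$-th roots of $x,y,z$. Let $a_1,a_2,a_3$ be the corresponding basis of $H^1(\Delta,\Z/\ell)$. Choose an exact sequence of $\Delta$-lattices
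\[0\to X\to P_1\to P_0\to\Z\to0\]
with $P_0,P_1$ free, and let $u\in H^2(\Delta,X)$ be its class. Let $G$ be the torus with cocharacter lattice $X$.

The composition $X\to X/\ell\to X\otimes\Q/\Z$ factors through $X\otimes\Q$. Hence the image $\bar u$ of $u$ in $H^2(k,X/\ell)=H^2(k,G[\ell](1))$ dies in $D(G)$, and so lies in $K^\et(G)/\ell$. It suffices to show that $\bar u$ is not in the image of the Galois symbol over the larger field $\hat k=\C((x))((y))((z))$, whose absolute Galois group is $\hat\Z^3$.

For $i\ge1$ and every subgroup $\Delta'\subset\Delta$, product with $u$ is an isomorphism
\[H^i(\Delta',\Hom(X,\Z/\ell))\iso H^{i+2}(\Delta',\Z/\ell).\]
Let $\gamma\in H^1(\Delta,\Hom(X,\Z/\ell))$ correspond to $a_1a_2a_3$. Then $\gamma\cup\bar u=a_1a_2a_3$ is nonzero in $H^3(\hat k,\Z/\ell)$.

Let $L/\hat k$ be finite, and $a\in H^1(L,\Z/\ell)$. We claim that $\gamma_L\cup a=0$. If the image $\Delta'$ of $\Gal(\bar L/L)$ in $\Delta$ is proper, then $a_1a_2a_3$ vanishes on $\Delta'$, so $\gamma_L=0$. Otherwise $[L:\hat k]$ is prime to $\ell$ and $a$ is a linear combination of the $a_i$. Then $a_1a_2a_3a=0$ in $H^4(\Delta,\Z/\ell)$, and the claim follows again. By the projection formula, cup-product with $\gamma$ kills the Galois symbol of every generator of $K(\hat k;G,\G_m)$. It does not kill $\bar u$.
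\end{proof}

\appendix

\section{Lattices}

\begin{para}\label{Abasic} Let $\Gamma$ be a profinite group. A $\Gamma$-lattice is a free $\Z$-module $M$ of finite rank with a continuous action. For $\sigma\in\Gamma$, put
\[R_\sigma(M)=M\cap(\sigma-1)(M\otimes\Q),\qquad R(M)=\sum_\sigma R_\sigma(M),\]
so that $\Phi(M)=M/R(M)$. If $\sigma^d$ acts trivially, $R_\sigma(M)$ is the kernel of $1+\sigma+\dots+\sigma^{d-1}$.

The group $R_\sigma(M)$ contains $(\sigma-1)M$ with finite index. Hence $C(M)$ is the quotient of $(M_\Gamma)_\tors$ by the image of $R(M)$. If $M$ is induced from a lattice $M_1$ over an open subgroup, the two have the same coinvariants, so $C(M)$ is a quotient of $C(M_1)$.

We have $R_{\sigma^j}(M)\subset R_\sigma(M)$. If the image of $\Gamma$ in $\Aut(M)$ is cyclic, generated by $\sigma$, it follows that $R(M)=R_\sigma(M)$ is saturated. So $C(M)=0$ in this case.

A continuous cocycle $z\in Z^1(H,M)$ of an open subgroup $H$ is a coboundary in $M\otimes\Q$. Thus $z(\sigma)\in R_\sigma(M)$ for $\sigma\in H$. If the image of $H$ in $\Aut(M)$ is generated by $\sigma$, every element of $R_\sigma(M)$ is obtained in this way.

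The next lemma is a homological form of a theorem of Armstrong \cite{armstrong}.
\end{para}

\begin{lemma}\label{Agraph} Let $\Gamma$ act continuously on a finite connected graph, fixing a vertex $s_0$. If $M$ is its first homology group, then $C(M)=0$.
\end{lemma}

\begin{proof} After subdivision, no edge is reversed. Let $\partial:C_1\to C_0$ be the chain complex; then $(C_1)_\Gamma$ is free. So $M\to(C_1)_\Gamma$ kills $R(M)$ and induces $\Phi(M)\to(C_1)_\Gamma$. We construct a retraction.

In each orbit of vertices, choose a vertex $s$ and a path $p_s$ from $s_0$ to $s$. If $\sigma$ fixes $s$, the cycle $\sigma p_s-p_s$ lies in $R_\sigma(M)$. Hence $s\mapsto p_s$ extends to an equivariant map $p:C_0\to C_1/R(M)$. The map $x\mapsto x-p(\partial x)$ from $C_1$ to $\Phi(M)$ is equivariant, so it factors through $(C_1)_\Gamma$. On $M$, it is the projection.
\end{proof}

\begin{lemma}\label{Anorm} Let $\Delta$ be a finite group of order $N$ and exponent $e$, and let $M=\Z[\Delta]/\Z\sum\delta$. The augmentation identifies $M_\Delta$ with $\Z/N$ and $C(M)$ with $\Z/(N/e)$.
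\end{lemma}

\begin{proof} The first assertion is clear. Let $\sigma$ have order $d$. The class of $x\in\Z[\Delta]$ lies in $R_\sigma(M)$ if and only if the coefficients of $x$ have the same sum on each coset $\langle\sigma\rangle\delta$. So the image of $R_\sigma(M)$ in $\Z/N$ is generated by $N/d$. The greatest common divisor of these integers is $N/e$.
\end{proof}

\begin{prop}\label{Aseq} Let $0\to M'\to N\to M\to0$ be an exact sequence of $\Gamma$-lattices. Let $\Gamma_0$ be the kernel of the action on $M$, and $\Delta=\Gamma/\Gamma_0$. Suppose that $C(N)=0$, and that $H^1(H,N)\to H^1(H,M)$ is onto for every subgroup $H\supset\Gamma_0$.\\
a) The kernel of $M'_\Gamma\otimes\Q/\Z\to N_\Gamma\otimes\Q/\Z$ is isomorphic to $C(M)$.\\
b) There is a surjection
\[\Ker\Big(\bigoplus_{\delta\in\Delta}R_\delta(M)\to M\Big)\to C(M'),\]
compatible with the morphisms of such sequences which are the identity on $M$.\\
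c) If $\Delta$ is cyclic, then $C(M')=0$.
\end{prop}

\begin{proof} Coboundaries lift, so $Z^1(H,N)\to Z^1(H,M)$ is onto for all $H\supset\Gamma_0$. Take for $H$ the group generated by $\Gamma_0$ and $\sigma$. By \S\ref{Abasic}, we get an exact sequence
\begin{equation}\label{Rseq}
0\to R_\sigma(M')\to R_\sigma(N)\to R_\sigma(M)\to0.
\end{equation}

a) The sequence $M'_\Gamma\to N_\Gamma\to M_\Gamma\to 0$ is exact, and its first map has finite kernel. So the kernel in a) is the cokernel of $(N_\Gamma)_\tors\to(M_\Gamma)_\tors$. Since $C(N)=0$, the source of this map is the image of $R(N)$, and $R(N)$ maps onto $R(M)$ by \eqref{Rseq}.

b) Inverting \eqref{Rseq} gives a map $\rho_\sigma:R_\sigma(M)\to R(N)/R(M')$. It only depends on the image of $\sigma$ in $\Delta$. Indeed, let $\gamma\in\Gamma_0$, and lift an element of $R_\sigma(M)$ to $z(\sigma)$ with $z\in Z^1(H,N)$. Then $z(\sigma\gamma)=z(\sigma)+\sigma z(\gamma)$, and $z(\gamma)\in R_\gamma(N)=R_\gamma(M')$ because $R_\gamma(M)=0$.

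We thus have a surjection
\[\textstyle\sum\rho_\delta:\displaystyle\bigoplus_{\delta\in\Delta}R_\delta(M)\to R(N)/R(M'),\]
compatible with the maps of both sides to $M$. It sends the kernel in b) onto
\[(M'\cap R(N))/R(M')=\Ker(\Phi(M')\to\Phi(N)).\]
The last group is $C(M')$, because $\Phi(N)$ is torsion-free and $\Phi(M')\to\Phi(N)$ is rationally injective. The compatibility is clear from the construction.

c) Let $\sigma\in\Gamma$ lift a generator of $\Delta$. By the surjectivity of $\sum\rho_\delta$ and the inclusions $R_{\sigma^j}(N)\subset R_\sigma(N)$, we have $R(N)=R_\sigma(N)+R(M')$. Then \eqref{Rseq} gives $M'\cap R(N)=R(M')$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{armstrong} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.
\bibitem{bloch} S. Bloch, \emph{Algebraic $K$-theory and classfield theory for arithmetic surfaces}, Ann. of Math. \textbf{114} (1981), 229--265.
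\bibitem{bo-lu} S. Bosch, W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties II}, Invent. Math. \textbf{78} (1984), 257--297.
\bibitem{ci-de} D.-C. Cisinski, F. D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016), 556--666.
\bibitem{en-mi} S. Endo, T. Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.
\bibitem{fr-ja} M. Fried, M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.
\bibitem{gazaki} E. Gazaki, \emph{A Tate duality theorem for local Galois symbols II; the semi-abelian case}, arXiv:1808.05680.
\bibitem{geyer} W.-D. Geyer, \emph{Galois groups of intersections of local fields}, Israel J. Math. \textbf{30} (1978), 382--396.
\bibitem{hiranouchi} T. Hiranouchi, \emph{Galois symbol maps for abelian varieties over a $p$-adic field}, arXiv:1911.10669.
\bibitem{hi-su} T. Hiranouchi, R. Sugiyama, \emph{Galois symbols for a Jacobian and multiplicative groups}, arXiv:2608.11614.
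\bibitem{jannsen} U. Jannsen, \emph{Hasse principles for higher-dimensional fields}, Ann. of Math. \textbf{183} (2016), 1--71.
\bibitem{kahn} B. Kahn, \emph{Somekawa's $K$-groups and Voevodsky's Hom groups (preliminary version)}, preprint, September 2010.
\bibitem{ka-ya} B. Kahn, T. Yamazaki, \emph{Voevodsky's motives and Weil reciprocity}, Duke Math. J. \textbf{162} (2013), 2751--2796.
\bibitem{me-su} A. S. Merkurjev, A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.
\bibitem{noninj} \emph{Non-injective Galois symbols for products of elliptic curves over $p$-adic fields}, preprint, arXiv:2612.13266.
\bibitem{raynaud} M. Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque \textbf{223} (1994), 295--319.
\bibitem{saito} S. Saito, \emph{Class field theory for curves over local fields}, J. Number Theory \textbf{21} (1985), 44--80.
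\bibitem{somekawa} M. Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian varieties}, $K$-Theory \textbf{4} (1990), 105--119. The appendix of M. Spie\ss\ cited in the text was published with T. Yamazaki, \emph{On Chow and Brauer groups of a product of Mumford curves}, Math. Ann. \textbf{333} (2005), 549--567.
\bibitem{sp-ya} M. Spie\ss, T. Yamazaki, \emph{A counterexample to generalizations of the Milnor--Bloch--Kato conjecture}, J. $K$-Theory \textbf{4} (2009), 77--90.
\bibitem{tate} J. Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.
\bibitem{voetri} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton, 2000, 188--238.
\bibitem{voezl} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.
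\bibitem{yamazaki} T. Yamazaki, \emph{Milnor $K$-group attached to a torus and Birch--Tate conjecture}, arXiv:0804.3260.
\end{thebibliography}

\end{document}
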